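\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\title{Milnor's questions for Lie groups of countable dimension: exponential function, uniqueness and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lie groups modelled on the space $\R^\infty$ of finite sequences, a complete nuclear Silva space. We construct a polynomial group law on $\R^\infty$ which has no exponential function. We then construct a second, smooth, group law with the same Lie algebra, which makes $\R^\infty$ a free group. This second group has no nontrivial one-parameter subgroup, and it has a continuous homomorphism into $\R$ which is not smooth. So three questions of Milnor have negative answers in countable dimension. The same Lie algebra belongs to Lie groups having the weak homotopy type of the loop space of any countable connected complex. On the positive side, a Lie group modelled on $\R^\infty$ is regular if and only if its Lie algebra is locally finite.
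\end{abstract}

\textbf{1. Introduction.} Let $\K$ be $\R$ or $\mathbb{C}$, and let $\K^\infty=\bigcup_n\K^n$ be the space of finite sequences with its finest locally convex topology. It is complete and nuclear, and it is a Silva space, that is, a countable inductive limit of Banach spaces with compact linking maps. By a Lie group of countable dimension we mean a Lie group in the sense of \cite{Milnor} modelled on $\K^\infty$. We construct two group laws on $\R^\infty$ with the same Lie algebra. The first one is polynomial, hence analytic, and has no exponential function. The second one is $\mathcal{C}^\infty$ and makes $\R^\infty$ a free group. We also determine which Lie groups of countable dimension are regular.

The following questions on Lie groups with complete model spaces go back to J.~Milnor; see \cite{Milnor}, \cite{GloProblems} and the introduction of \cite{Neeb}.

\noindent (Q1) Is every such group regular?\\
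(Q2) Does every such group have an exponential function?\\
(Q3) Are two simply connected groups with isomorphic Lie algebras isomorphic?\\
(Q4) Is every continuous homomorphism smooth?

\noindent For regular groups the last three answers are positive \cite{Milnor}. H.~Gl\"ockner proved that countable direct limits of finite dimensional Lie groups are regular \cite{GloDL}. On an incomplete space he obtained an abelian group without one-parameter subgroups, which shares its Lie algebra with a vector group \cite{GloReg}. Recently Z.~Han and F.~Saluta \cite{HS} answered (Q1) and (Q2) in the negative. They give a nonregular Baker--Campbell--Hausdorff group modelled on $\mathbb{C}^\infty$, which does have an exponential function. They also give a smooth group, modelled on a complete locally convex space, in which some vector generates no one-parameter subgroup. In algebraic geometry, J.-Ph.~Furter and H.~Kraft \cite{FK} found a connected ind-group with a proper closed subgroup having the same Lie algebra, but ind-groups need not be manifolds. To our knowledge (Q2), (Q3) and (Q4) were open for Silva model spaces.

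We answer these three questions in the negative on $\R^\infty$, whose dimension is the least possible for a counterexample. The polynomial law is obtained in section 3, from a retraction constructed in section 2. The free group is obtained in section 5, after an algebraic preparation in section 4. In section 6 we prescribe its weak homotopy type without changing its Lie algebra. Section 7 shows that local finiteness of the Lie algebra is exactly the condition for regularity. Several ingredients are classical. The retraction combines Whitehead's lemma with an Eilenberg swindle, as in Kuiper's theorem \cite{Kuiper}. Coordinates are produced by successive extensions of embeddings, as in Sakai's characterization of topological $\R^\infty$-manifolds \cite{Sakai}. A topological forerunner of section 5 is Zarichnyi's work on free topological groups which are $\R^\infty$-manifolds \cite{Zar}.

\textbf{2. Construction of a retraction.} Every vector space of countable dimension carries its finest locally convex topology. Algebras are associative and unital, unless they are called Lie algebras.

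\textit{Recall of classical results} \cite[1.7--1.9]{GloDL}. Let $V$ be the union of an increasing sequence of finite dimensional subspaces $V_n$.

\noindent (A) If $U_n$ is open in $V_n$ and $U_n\subset U_{n+1}$, then $U=\bigcup U_n$ is open in $V$. A map defined on $U$ is continuous, or smooth, if and only if its restriction to each $U_n$ is so.

\noindent (B) Every compact subset of $V$ lies in some $V_n$.

\noindent Applying (B) to convergent sequences, one sees that a continuous map from a metrizable space into $V$ sends a neighborhood of each point into some $V_n$.

A map between spaces of at most countable dimension is called \textit{polynomial} if its restriction to each finite dimensional subspace is a polynomial map into a finite dimensional subspace. Linear maps, bilinear maps and composites of polynomial maps are polynomial. A polynomial map is smooth by (A). It is even $\K$-analytic: for $\K=\mathbb{C}$ its differential is complex linear, and for $\K=\R$ it extends to a complex polynomial map.

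A \textit{Leavitt family} in an algebra consists of four elements $s_1,s_2,s_1^*,s_2^*$ with
\begin{equation}\label{leavitt}
s_1^*s_1=s_2^*s_2=1,\qquad s_1^*s_2=s_2^*s_1=0,\qquad s_1s_1^*+s_2s_2^*=1.
\end{equation}
The star is only a label. Let $L$ be the $\K$-algebra presented by these relations \cite{Leavitt}. It is nonzero, because any linear isomorphism $\K^\infty\oplus\K^\infty\to\K^\infty$ provides a Leavitt family of operators on $\K^\infty$.

We say that a nonzero algebra $B$ of at most countable dimension is \textit{absorbing} if every finite subset of $B$ commutes with some Leavitt family of $B$. An example is the infinite tensor product $L\otimes L\otimes\cdots$. Note that $\K[s_1]$ has infinite dimension. Otherwise multiplication by $s_1$, which is injective, would be bijective on $\K[s_1]$. Then $s_1$ would be invertible, whereas $s_2^*s_1=0$ and $s_2^*\neq0$. So an absorbing algebra has infinite dimension.

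For $g$ in the group $B^\times$ of units we set $\hat g=(g,g^{-1})\in B\times B$. We use the same notation for maps into $B^\times$.

\textbf{Lemma 1.} \textit{Let $B$ be absorbing and let $W\subset B\times B$ be a finite dimensional subspace. There is a map $r:W\to B^\times$ such that $\hat r$ is polynomial and $r(\hat g)=g$ whenever $\hat g\in W$. If $W$ contains $(1,1)$ and $(c,-c)$, then $r(1+tc,1-tc)\equiv1+tc$ modulo $t^2$.}

\textit{proof.} Choose a Leavitt family commuting with both components of every element of $W$. Set
$$\sigma_1=s_1s_1,\quad\sigma_2=s_1s_2,\quad\sigma_3=s_2,\qquad \sigma_1^*=s_1^*s_1^*,\quad\sigma_2^*=s_2^*s_1^*,\quad\sigma_3^*=s_2^*.$$
By (\ref{leavitt}), $\sigma_i^*\sigma_j$ is $1$ if $i=j$ and $0$ otherwise, and the $p_i=\sigma_i\sigma_i^*$ are orthogonal idempotents with sum $1$. For each $i$, let $j<k$ be the two other indices and set
$$u_i=(\sigma_js_1^*+\sigma_ks_2^*)\sigma_i^*,\qquad u_i^*=\sigma_i(s_1\sigma_j^*+s_2\sigma_k^*).$$
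Then
\begin{equation}\label{units}
u_i^2=(u_i^*)^2=0,\qquad u_iu_i^*=1-p_i,\qquad u_i^*u_i=p_i,\qquad u_iu_i^*u_i=u_i .
\end{equation}
For $(a,b)\in W$ define
$$w_i(a,b)=(1+au_i)(1-bu_i^*)(1+au_i)(u_i^*-u_i),\qquad r=w_1w_2w_3 .$$
The four factors of $w_i$ have the inverses $1-au_i$, $1+bu_i^*$, $1-au_i$ and $u_i-u_i^*$. So $r$ takes its values in $B^\times$ and $\hat r$ is polynomial.

By (\ref{units}) the product of the first three factors of $w_i$ is
$$1+2au_i-bu_i^*-ab(1-p_i)-ba\,p_i-aba\,u_i .$$
If $ab=ba=1$ this equals $au_i-bu_i^*$, hence $w_i=a(1-p_i)+bp_i$. Therefore $r(a,b)=\sum_ia^2b\,p_i=a$. The same computation is valid in $B[t]/(t^2)$ for $a=1+tc$, $b=1-tc$, which gives the last assertion. $\Box$

\textbf{3. A polynomial group law.}

\textbf{Theorem 1.} \textit{Let $B$ be an absorbing $\K$-algebra. There is a bijection $P:\K^\infty\to B^\times$, with $P(0)=1$, such that}

\noindent\textit{i) $\hat P$ is polynomial;}\\
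\textit{ii) for every finite dimensional subspace $W\subset B\times B$ there is a polynomial map $Q_W:B\times B\to\K^\infty$ with $Q_W(\hat g)=P^{-1}(g)$ whenever $\hat g\in W$.}

\noindent\textit{The product and the inverse of $B^\times$, transported to $\K^\infty$, are polynomial. They define a $\K$-analytic Lie group $G$, and $dP(0)$ is an isomorphism from $\Lie(G)$ onto $B$ with the commutator bracket.}

\textit{proof.} We construct maps $P_n:\K^{d_n}\to B^\times$, each extending the preceding one, such that $\hat P_n$ is polynomial and has a polynomial left inverse $q_n:B\times B\to\K^{d_n}$. We start with $d_0=0$ and $P_0(0)=1$.

$\bullet$ \textit{Definition of $P_{n+1}$.} Choose a finite dimensional subspace $W_n\subset B\times B$ containing the image of $\hat P_n$ and the first $n$ vectors of a fixed basis of $B\times B$. Let $r$ be given by Lemma 1 for $W_n$. We identify $\K^{d_n}\times W_n$ with a space $\K^{d_{n+1}}$. For $(x,y)\in\K^{d_n}\times W_n$ and $w\in W_n$ set
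$$\pi(x,y)=\hat P_n(x)+y,\qquad\iota_n(w)=\big(q_n(w),\,w-\hat P_n(q_n(w))\big).$$
Then
\begin{equation}\label{piiota}
\pi(\iota_n(w))=w,\qquad\iota_n(\hat P_n(x))=(x,0).
\end{equation}
Consider the following functions of $(x,y)$:
$$g=r\circ\pi,\qquad h_1=x-q_n\circ\pi,\qquad h_2=\pi-\hat g,\qquad c=\lambda(h_1,h_2).$$
Here $\lambda:\K^{d_n}\times(B\times B)\to B$ is an injective linear map, which exists because $B$ has countably infinite dimension. The maps $g$, $g^{-1}$ and $c$ are polynomial, so their values lie in a finite dimensional subspace of $B$. Choose a Leavitt family commuting with this subspace and set
$$P_{n+1}=g+c\,s_1s_2^* .$$
Since $(s_1s_2^*)^2=0$, this element has the inverse $g^{-1}-g^{-1}cg^{-1}s_1s_2^*$ in $B$. So $\hat P_{n+1}$ is polynomial.

$\bullet$ \textit{The left inverse.} If $(a,b)=\hat P_{n+1}(x,y)$, then (\ref{leavitt}) gives
$$s_1^*as_1=g,\qquad s_1^*bs_1=g^{-1},\qquad s_1^*as_2=c.$$
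Using a linear left inverse of $\lambda$, we thus recover $\hat g$, $h_1$ and $h_2$ linearly from $(a,b)$. Then we recover successively
$$\pi=\hat g+h_2,\qquad x=h_1+q_n(\pi),\qquad y=\pi-\hat P_n(x).$$
These formulas, followed by a linear projection of $y$ onto $W_n$, define $q_{n+1}$ on all of $B\times B$.

$\bullet$ \textit{The image.} Let $\gamma\in B^\times$ with $\hat\gamma\in W_n$. At the point $\iota_n(\hat\gamma)$ we have $\pi=\hat\gamma$, $g=\gamma$, $h_1=0$ and $h_2=0$. Hence
\begin{equation}\label{onto}
P_{n+1}(\iota_n(\hat\gamma))=\gamma .
\end{equation}
Taking $\gamma=P_n(x)$ and using (\ref{piiota}), we see that $P_{n+1}$ extends $P_n$.

The $P_n$ therefore define an injective map $P$ on $\K^\infty$, which satisfies i). Every finite dimensional $W$ lies in some $W_n$. So (\ref{onto}) shows that $P$ is onto, and that ii) holds with $Q_W$ equal to a linear projection onto $W_n$ followed by $\iota_n$.

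By ii), if $f$ is a map into $B^\times$ and $\hat f$ is polynomial, then $P^{-1}\circ f$ is polynomial. We apply this to $f(x,y)=P(x)P(y)$ and to $f(x)=P(x)^{-1}$, and obtain the group $G$.

$\bullet$ \textit{The Lie algebra.} Let $D=dP(0):\K^\infty\to B$. We have $d\hat P(0)=(D,-D)$, and each $\hat P_n$ has a polynomial left inverse, so $D$ is injective. For $c\in B$, Lemma 1 gives a polynomial curve $t\mapsto P^{-1}(r(1+tc,1-tc))$ through $0$ whose velocity is sent to $c$ by $D$. So $D$ is onto. Finally we differentiate $P(x\cdot y\cdot x^{-1})=P(x)P(y)P(x)^{-1}$ at $0$, first in $y$ and then in $x$. This gives $D[\xi,\eta]=D\xi\,D\eta-D\eta\,D\xi$. $\Box$

\textbf{Proposition 1.} \textit{An element $b\in B=\Lie(G)$ is the velocity of a smooth one-parameter subgroup of $G$ if and only if $\K[b]$ has finite dimension. In particular $G$ has no exponential function.}

\textit{proof.} A smooth one-parameter subgroup with velocity $b$ gives a smooth curve $\gamma:\R\to B$ with $\gamma(0)=1$ and $\gamma'=\gamma b$. By (B), $\gamma([-1,1])$ lies in a finite dimensional subspace. This subspace contains all the derivatives $\gamma^{(n)}(0)=b^n$. Conversely, if $\K[b]$ has finite dimension, then $e^{tb}$ is defined in $\K[b]$, and it is a smooth curve in $G$ by ii). The element $b=s_1$ does not satisfy the condition. $\Box$

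So (Q2) has a negative answer for real and for complex analytic groups of countable dimension. One may compare Theorem 1 with Lazard's theorem \cite{Lazard} that a polynomial group law on $\K^n$ is nilpotent: here $G$ contains $GL_2(\K)$, through the matrix units $s_is_j^*$.

\textbf{4. Independent families.} From now on $\K=\R$, and we work with one particular absorbing algebra.

\textit{Recall of a classical result} \cite{Cohn}. Let $A_i=\R1\oplus A_i'$ be algebras, where $A_i'$ is a linear complement of $\R1$. Their free product, with units identified, is the direct sum of $\R1$ and of the spaces $A'_{i_1}\otimes\cdots\otimes A'_{i_l}$, where $l\geq1$ and consecutive indices are distinct. Consider a product of $l\geq1$ nonscalar elements, consecutive ones being taken from distinct factors. Its component of length $l$ is nonzero, so it is not a scalar.

Let $E=\R1\oplus\R^\infty$ be the algebra in which the product of any two vectors of $\R^\infty$ is zero. Denoting the free product by $*$, we set
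\begin{equation}\label{B}
B_0=\R,\qquad B_{k+1}=(B_k*E*E)\otimes L,\qquad B=\bigcup_kB_k .
\end{equation}
The algebra $B$ is absorbing, since $B_k$ commutes with the copy of $L$ in $B_{k+1}$. Let $G$ be the group given by Theorem 1.

We say that a family of elements of $G\simeq B^\times$ is \textit{independent} if no nonempty reduced group word in this family is a scalar of $B$. An independent family is a free basis of the subgroup it generates. In the next statement $\R^m$ is regarded as a subset of $G=\R^\infty$, whose neutral element is $0$ and whose law is denoted by a dot.

\textbf{Proposition 2.} \textit{For every $m$ there is a polynomial map $\varepsilon:\R^\infty\to G$, with $\varepsilon(0)=0$, having the following properties.}

\noindent\textit{i) Let $(g_x)_{x\in S}$ be an independent family in $\R^m$, let $(a_z)_{z\in Z}$ be any family in $\R^m$, and let $(v_z)_{z\in Z}$ be pairwise distinct nonzero vectors of $\R^\infty$. Then the $g_x$ and the $a_z\cdot\varepsilon(v_z)$ together form an independent family.}

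\noindent\textit{ii) The map $\R^m\times\R^\infty\to G$, $(a,v)\mapsto a\cdot\varepsilon(v)$, has a polynomial left inverse.}

\textit{proof.} We compute in $B^\times$. Choose $k$ and a finite dimensional subspace $W\subset B_k\times B_k$ containing $\hat P(\R^m)$. Let $\alpha,\beta:\R^\infty\to B_{k+1}$ be the linear maps given by the two copies of $E$ in (\ref{B}). The maps $\alpha_v=1+\alpha(v)$ and $\beta_v=1+\beta(v)$ are homomorphisms from $(\R^\infty,+)$ into $B^\times$. We set
$$\varepsilon(v)=\alpha_v\beta_v .$$
Since $\hat\varepsilon$ is polynomial, $\varepsilon$ is a polynomial map into $G$. It sends $0$ to the neutral element.

i) Let $\Gamma=B_k^\times/\R^\times$. By the result recalled above, the three groups $\Gamma$, $\{\alpha_v\}$ and $\{\beta_v\}$ generate their free product in $B^\times/\R^\times$.

Expand a nonempty reduced word in the $\varepsilon(v)$, $v\neq0$. Two letters of the same kind meet only in
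$$\varepsilon(v)\varepsilon(w)^{-1}=\alpha_v\beta_{v-w}\alpha_{-w}\qquad\mbox{or}\qquad\varepsilon(v)^{-1}\varepsilon(w)=\beta_{-v}\alpha_{w-v}\beta_w,$$
and there $v\neq w$. So we obtain a nonempty alternating product of nontrivial letters. Hence $\Gamma$ and the $\varepsilon(v_z)$ generate in $B^\times/\R^\times$ the free product $\Gamma*F(Z)$, where $F(Z)$ is the free group on $Z$.

In this free product the $g_x$ and the $\varepsilon(v_z)$ form a free family. It remains to apply the automorphism which fixes $\Gamma$ and sends $\varepsilon(v_z)$ to $a_z\varepsilon(v_z)$.

ii) Let $\ell:B\to B_k$ be a linear extension of the homomorphism $B_k*E*E\to B_k$ which fixes $B_k$ and kills the images of $\alpha$ and $\beta$. The direct sum decomposition of $E*E$ gives a linear map $\ell':B\to\R^\infty$ with $\ell'(\alpha(v))=v$, which vanishes on $1$, on the $\beta(v)$ and on the $\alpha(v)\beta(w)$. If $g=a\,\varepsilon(v)$ with $a\in P(\R^m)$, then
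$$P^{-1}(a)=Q_W\big(\ell(g),\ell(g^{-1})\big),\qquad v=\ell'\big(\ell(g^{-1})\,g\big).$$
Both right hand sides are polynomial in $\hat g$, hence polynomial on $G$. We compose the first one with the projection onto $\R^m$. $\Box$

\textbf{5. Construction of a free Lie group.} We build a subgroup of $G$ as an increasing union of compact finite dimensional pieces. Each piece contains the quotients $g\cdot h^{-1}$ of elements of the preceding piece, and all its other points are new free generators. In this section sums of points of $G$ are taken in the vector space $\R^\infty$.

A \textit{stage} $(d,j,S,K)$ consists of an integer $d\geq0$, a map $j:\R^d\to G$, a set $S\subset\R^d$ and a compact set $K\subset\R^d$ containing $0$, such that

\noindent (S1) $j$ is smooth, has its values in a finite dimensional subspace, satisfies $j(0)=0$, and has a smooth left inverse $q:G\to\R^d$;\\
(S2) the family $(j(x))_{x\in S}$ is independent;\\
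(S3) $\R^d\setminus K\subset S$, and $j(K)$ lies in the subgroup generated by $j(S\cap K)$.

\noindent If $K$ is replaced by a larger compact set one still has a stage, since the added points belong to $S$.

\textbf{Lemma 2.} \textit{Let $(d,j,S,K)$ be a stage and let $p\geq1$. There are a stage $(d',j',S',C)$ and a smooth map $\Delta:\R^d\times\R^d\to\R^{d'}$ such that}

\noindent\textit{i) $d'\geq d+p$, $j'$ extends $j$, and $K\subset C\subset\R^{d'-p}$;}\\
\textit{ii) $C=\Delta(K\times K)$, and $j'(\Delta(x_1,x_2))=j(x_1)\cdot j(x_2)^{-1}$ for $x_1,x_2\in K$;}\\
\textit{iii) $S'\cap C=S\cap K$;}\\
\textit{iv) the image of $dj'(0)$ contains $\R^p$.}

\textit{proof.} Since the law of $G$ is polynomial, there is $m\geq p$ such that $\R^{m-p}$ contains all the points $j(x_1)\cdot j(x_2)^{-1}$ with $x_1,x_2\in\R^d$. In particular it contains $j(\R^d)$. Let $d'=d+m$. For $z=(x,y)\in\R^d\times\R^m$ and $w\in\R^m$ set
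$$\pi(z)=j(x)+y,\qquad\iota(w)=\big(q(w),\,w-j(q(w))\big).$$
As before, $\pi(\iota(w))=w$ and $\iota(j(x))=(x,0)$. Define
$$\Delta(x_1,x_2)=\iota\big(j(x_1)\cdot j(x_2)^{-1}\big),\qquad C=\Delta(K\times K),\qquad Y=(\R^d\times\{0\})\cup C .$$
The set $C$ is compact and lies in $\R^d\times\R^{m-p}$. It contains $K$, because $\Delta(x,0)=(x,0)$. The set $Y$ is closed and lies in $\iota(\R^m)$.

Choose a smooth function $\rho\geq0$ on $\R^{d'}$ whose zero set is exactly $Y$. With $\varepsilon$ given by Proposition 2 for $m$, set
\begin{equation}\label{jprime}
v(z)=\big(x-q(\pi(z)),\ \rho(z),\ \rho(z)z\big)\in\R^{d+1+d'},\qquad j'(z)=\pi(z)\cdot\varepsilon(v(z)).
\end{equation}
The first component of $v$ vanishes on $\iota(\R^m)$. So $v=0$ and $j'=\pi$ on $Y$, which completes the proof of i) and ii).

$\bullet$ \textit{Condition (S1).} The map $j'$ is a polynomial function of the smooth maps $\pi$ and $v$, whose values lie in finite dimensional spaces. So it is smooth, with values in a finite dimensional subspace. By Proposition 2 ii), $\pi(z)$ and $v(z)$ are given by smooth functions on $G$ evaluated at $j'(z)$. Then $x$ is the first component of $v(z)$ plus $q(\pi(z))$, and $y=\pi(z)-j(x)$. This gives the left inverse.

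$\bullet$ \textit{Condition (S2).} Set $S'=S\cup(\R^{d'}\setminus Y)$. Outside $Y$ we have $\rho>0$, so $v(z)$ is nonzero and determines $z$. By Proposition 2 i) the family $(j'(z))_{z\in S'}$ is independent.

$\bullet$ \textit{Condition (S3) and iii).} A point outside $C$ lies either outside $Y$ or in $\R^d\setminus K$, so it belongs to $S'$. By ii), $j'(C)$ lies in the subgroup generated by $j(S\cap K)$, and $S\cap K\subset S'\cap C$. This gives (S3). If $z\in S'\cap C$, the element $j'(z)$ of our independent family is a word in the subfamily indexed by $S\cap K$. This forces $z\in S\cap K$.

$\bullet$ \textit{Assertion iv).} We have $\iota(0)=0$ and $\rho(0)=0$, and $d\rho(0)=0$ since $\rho\geq0$. Hence $v\circ\iota$ and its differential vanish at $0$. By (\ref{jprime}), $j'(\iota(w))=w\cdot\varepsilon(v(\iota(w)))$. So the differential of $j'\circ\iota$ at $0$ is the inclusion of $\R^m$ in $\R^\infty$. $\Box$

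A \textit{tower} is a sequence of stages $(d_n,j_n,S_n,K_n)$ obtained as follows. We start with $d_0=0$, $S_0=\emptyset$, $K_0=\{0\}$. We apply Lemma 2 to the stage $n$, with some $p\geq n+1$, and denote the resulting $\Delta$ and $C$ by $\Delta_n$ and $C_{n+1}$. Then we replace $C_{n+1}$ by any compact neighborhood $K_{n+1}$ of it in $\R^{d_{n+1}}$. If $U_n$ is the interior of $K_n$ in $\R^{d_n}$, we have
\begin{equation}\label{nest}
U_n\subset K_n\subset C_{n+1}\subset U_{n+1}.
\end{equation}
Moreover (S3) and Lemma 2 iii) give the disjoint union
\begin{equation}\label{basis}
S_{n+1}\cap K_{n+1}=(S_n\cap K_n)\sqcup(K_{n+1}\setminus C_{n+1}).
\end{equation}

\textbf{Proposition 3.} \textit{For every tower the set $H=\bigcup K_n$ is open in $\R^\infty$. It has a Lie group structure for which the $j_n$ define an injective smooth homomorphism $j:H\to G$. The group $H$ is free, and $\Lie(j)$ is an isomorphism of topological Lie algebras.}

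\textit{proof.} By (\ref{nest}), $H=\bigcup U_n$. So $H$ is open and $j$ is smooth, by (A), and $j$ is injective by (S1). By Lemma 2 ii), $j(H)$ is a subgroup of $G$, and we transport its law to $H$. The map $(x_1,x_2)\mapsto x_1x_2^{-1}$ equals $\Delta_n$ on $U_n\times U_n$. By (A) it is smooth on $H\times H$, so $H$ is a Lie group.

The sets $S_n\cap K_n$ increase, by (\ref{basis}). Their union is a free basis of $H$, by (S2) and (S3). The map $dj(0)$ is injective by (S1) and onto by Lemma 2 iv). Its inverse is continuous, like every linear map on $\R^\infty$. $\Box$

Let $\Lambda_n$ be the subgroup generated by $K_n$. Through $j_n$ it is a subgroup of $G$ which depends only on the stage $n$, and it contains $C_{n+1}$.

\textbf{Lemma 3.} \textit{Let $T$ be a topological group and let $\theta:\Lambda_n\to T$ be a homomorphism whose restriction to $K_n$ is continuous. Then its restriction to $C_{n+1}$ is continuous. Every extension of this last restriction to a map $K_{n+1}\to T$ is induced by a homomorphism $\Lambda_{n+1}\to T$ extending $\theta$.}

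\textit{proof.} The map $\Delta_n:K_n\times K_n\to C_{n+1}$ is a continuous surjection between compact metric spaces, hence a quotient map. Since $\theta(\Delta_n(x_1,x_2))=\theta(x_1)\theta(x_2)^{-1}$, the first assertion follows. By (\ref{basis}), $\Lambda_{n+1}$ is the free product of $\Lambda_n$ and of the free group on $K_{n+1}\setminus C_{n+1}$. This gives the second assertion. $\Box$

\textbf{Theorem 2.} \textit{There is a smooth group law on $\R^\infty$, defining a Lie group $H$, such that}

\noindent\textit{i) $H$ is a free group, and every homomorphism $\R\to H$ is trivial;}\\
\textit{ii) the contractible Lie groups $H$ and $G$ have isomorphic topological Lie algebras, but they are not isomorphic, even as abstract groups;}\\
\textit{iii) there is a continuous homomorphism $H\to\R$ which is not $\mathcal{C}^1$.}

\textit{proof.} Take a tower in which $K_n$ contains the ball of center $0$ and radius $n$ of $\R^{d_n}$. Then $H=\R^\infty$, and Proposition 3 applies. A subgroup of a free group is free, and a nontrivial free group is not divisible. This proves i). The group $G$ contains the element $-1\in B^\times$, of order two, whereas $H$ has no torsion. This proves ii).

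For iii), note that $\Lambda_0$ is trivial, $C_1=\{0\}$ and $d_1\geq1$. By Lemma 3 the function $\theta(x)=|x|$ on $K_1$ extends to a homomorphism $\Lambda_1\to\R$. By Lemma 3 and Tietze's theorem, it extends successively to homomorphisms $\Lambda_n\to\R$ which are continuous on $K_n$. The resulting homomorphism on $H$ is continuous by (A). Its restriction to $U_1$ is not differentiable at $0$. $\Box$

\textbf{6. Homotopy types.} The freedom in the choice of the neighborhoods $K_n$ gives a much larger failure of (Q3).

\textit{Recall of classical results.} Countable CW complexes and open subsets of Euclidean spaces have countable homotopy groups. A compact subset of a CW complex lies in a finite subcomplex, which is a Euclidean neighborhood retract \cite[Appendix]{Hatcher}. By Tietze's theorem, a continuous map from a compact subset of $\R^d$ into a CW complex therefore extends to a compact neighborhood.

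\textbf{Theorem 3.} \textit{Let $T$ be a topological group whose underlying space is a countable CW complex. There is a tower whose Lie group $H$ admits a continuous homomorphism $\theta:H\to T$ which is a weak homotopy equivalence.}

\textit{proof.} We construct the tower and $\theta$ together. Suppose that the stage $n$ is given, with a homomorphism $\theta:\Lambda_n\to T$ continuous on $K_n$. Let $D^k$ be the closed unit ball of $\R^k$, $k\geq0$. A \textit{task} is a pair of continuous maps
$$a:\partial D^k\to K_n,\qquad b:D^k\to T,\qquad\mbox{with }b=\theta\circ a\mbox{ on }\partial D^k .$$
It remains a task at all later stages. It is \textit{solved} once $a$ has a continuous extension $\tilde a:D^k\to K_{n'}$, for some $n'$, with $\theta\circ\tilde a=b$.

$\bullet$ \textit{Any given task can be solved at the next stage.} Apply Lemma 2 with $p\geq\max(n+1,k+1)$. Extend $a$ to a continuous map $a':D^k\to\R^{d_n}$ and set
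$$\tilde a(u)=\big(a'(u),\,0,\dots,0,\,1-|u|,\,(1-|u|)u\big)\in\R^{d_{n+1}} .$$
This map extends $a$ and is injective on the open ball. It sends the open ball outside $C_{n+1}$, since the last $k+1$ coordinates vanish on $C_{n+1}$. So the formula $\theta\circ\tilde a=b$ extends $\theta$ from $C_{n+1}$ to $C_{n+1}\cup\tilde a(D^k)$. The extension is continuous, because this set is a quotient of the compact space $C_{n+1}\sqcup D^k$. We extend it continuously to a compact neighborhood, which we take as $K_{n+1}$, and we apply Lemma 3.

$\bullet$ \textit{The list of tasks.} For each $k\geq0$ and each element of $\pi_k(T,1)$, we list one task with $a=0$ and $b$ representing this element. When the stage $n$ has been built, we consider for all $k\geq1$ the elements of $\pi_{k-1}(U_n,0)$ whose image under $\theta$ is trivial. For each of them we list one task with $a$ representing it. Each stage adds countably many tasks, so a diagonal enumeration solves them all.

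The homomorphism $\theta$ is then continuous on $H$, by (A). The tasks of the first kind show that $\pi_k(H,0)\to\pi_k(T,1)$ is onto for all $k\geq0$. By (B) and (\ref{nest}), every compact subset of $H$ lies in some $U_n$. So the tasks of the second kind show that these maps have trivial kernels. They are group homomorphisms, also for $k=0$, hence they are bijective. Other base points are reached by translation. $\Box$

Milnor \cite{MilnorBundles} proved that every countable connected simplicial complex $X$ is the base of a principal bundle with contractible total space, whose group $T$ is a countable CW complex. So the single Lie algebra $B$ of (\ref{B}) is the Lie algebra of a Lie group weakly equivalent to the loop space of $X$, whatever $X$ may be. Take $X=K(A,3)$, with $A$ a countable abelian group. Then $H$ is simply connected and $\pi_2(H)\simeq A$. We obtain \textit{a continuum of simply connected Lie groups of countable dimension, with the same Lie algebra, no two of which are homotopy equivalent.}

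\textbf{7. Regularity.} Let $\Gamma$ be a Lie group with neutral element $e$ and Lie algebra $\mathfrak{g}$. For a smooth map $f$ into $\Gamma$, let $\delta f=f^{-1}df$ be its left logarithmic derivative. The group is \textit{regular} if every $\xi\in\mathcal{C}^\infty([0,1],\mathfrak{g})$ equals $\delta\gamma$ for a smooth path $\gamma$ with $\gamma(0)=e$, and if $\mathrm{evol}:\xi\mapsto\gamma(1)$ is smooth. The Lie algebra is \textit{locally finite} if every finite subset generates a finite dimensional subalgebra.

\textit{Recall of classical results.} In any Lie group \cite{Milnor,Neeb}, $\delta f$ satisfies the Maurer--Cartan equation, and
\begin{equation}\label{rules}
\delta(fg)=\Ad(g)^{-1}\delta f+\delta g,\qquad\delta(f^{-1})=-\Ad(f)\,\delta f .
\end{equation}
Two maps on a connected manifold with the same logarithmic derivative differ by a left translation. We also use \cite[Theorems 4.3 and 8.1]{GloDL}: the union of an increasing sequence of finite dimensional Lie groups, with smooth inclusions, has a Lie group structure which makes it their direct limit among Lie groups, and this structure is regular.

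\textbf{Theorem 4.} \textit{For a Lie group $\Gamma$ modelled on $\R^\infty$ the following are equivalent:}

\noindent\textit{i) $\Gamma$ is regular;}\\
\textit{ii) $\mathfrak{g}$ is locally finite;}\\
\textit{iii) the identity component of $\Gamma$ is the direct limit of an increasing sequence of finite dimensional Lie groups.}

\textit{proof.} The implication iii)$\Rightarrow$i) is the result of Gl\"ockner just recalled. Fix a chart $\phi$ with $\phi(e)=0$, and use $d\phi(e)$ to identify $\mathfrak{g}$ with $\R^\infty$.

$\bullet$ \textit{i)$\Rightarrow$ii).} Let $V\subset\mathfrak{g}$ be a finite dimensional subspace. The space $\mathcal{C}^\infty([0,1],V)$ is metrizable. So it has a $0$-neighborhood which $\phi\circ\mathrm{evol}$ maps into some $\R^m$. For $x_1,\dots,x_k\in V$ and $t\in\R^k$ set
$$g(t)=\exp(t_1x_1)\cdots\exp(t_{k-1}x_{k-1}),\qquad c(t)=g(t)\exp(t_kx_k)\,g(t)^{-1}.$$
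Thus $c(t)$ is a product of $2k-1$ factors $\exp(\pm t_{i_l}x_{i_l})$. Choose smooth functions $\chi_1,\dots,\chi_{2k-1}$ of integral $1$, supported in successive disjoint subintervals of $[0,1]$. Then $c(t)=\mathrm{evol}(\sum_l\pm t_{i_l}\chi_l\,x_{i_l})$. Hence $\phi(c(t))\in\R^m$ for small $t$, and $m$ does not depend on $k$ or on the $x_i$.

Differentiation in $t_k$ at $t_k=0$ gives $\Ad(g(t))x_k\in\R^m$. Differentiation in $t_1,\dots,t_{k-1}$ at $0$ then gives $[x_1,[x_2,\dots,[x_{k-1},x_k]\dots]]\in\R^m$. These brackets span the subalgebra generated by $V$.

$\bullet$ \textit{ii)$\Rightarrow$iii).} Choose $\epsilon_i>0$ such that the box $\{|x_i|\leq\epsilon_i\ \forall i\}$ of $\R^\infty$ lies in the range of $\phi$. Let $M_n\subset\Gamma$ be the inverse image of $\{x\in\R^n:|x_i|<\epsilon_i\ \forall i\}$. Then $\bigcup M_n$ is an open neighborhood of $e$. Let $\omega$ be the logarithmic derivative of the inclusion $M_n\to\Gamma$, and let $\Xi$ be the set of its values. By (B), applied on the compact closure of $M_n$, the set $\Xi$ spans a finite dimensional space. So it generates a finite dimensional subalgebra $\mathfrak{n}_n$.

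Let $N_n$ be the simply connected Lie group with Lie algebra $\mathfrak{n}_n$. Since $M_n$ is simply connected and $\omega$ satisfies the Maurer--Cartan equation, there is a smooth map $\kappa:M_n\to N_n$ with $\kappa(e)=1$ and $\delta\kappa=\omega$. We claim that
\begin{equation}\label{ad}
\Ad(x)\eta=\Ad(\kappa(x))\eta\qquad(x\in M_n,\ \eta\in\mathfrak{n}_n).
\end{equation}
Indeed, let $x(t)$ be a smooth path in $M_n$ starting at $e$, and set $\xi=\delta x$ and $y(t)=\Ad(\kappa(x(t)))^{-1}\eta$. Then $y'=-[\xi,y]$. So $\Ad(x(t))y(t)$ has derivative $\Ad(x)([\xi,y]+y')=0$, and it is constantly equal to $\eta$. This proves (\ref{ad}).

Let $\mathfrak{a}\subset\mathfrak{n}_n$ be the span of the vectors $\Ad(\gamma)\xi$, where $\xi\in\Xi$ and $\gamma$ is a group word in elements of $\kappa(M_n)$. It is invariant under all $\Ad(\kappa(x)^{-1}\kappa(y))$. Differentiating in $y$ at $y=x$, we see that it is invariant under brackets with elements of $\Xi$. Since it contains $\Xi$, it equals $\mathfrak{n}_n$. Choose a basis $\Ad(\gamma_i)\xi_i$, $1\leq i\leq s$, of $\mathfrak{n}_n$, and smooth curves $c_i$ in $M_n$ with $\omega(c_i'(0))=\xi_i$. The map
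$$\nu(t_1,\dots,t_s)=\prod_{i=1}^s\gamma_i\,\kappa(c_i(0))^{-1}\kappa(c_i(t_i))\,\gamma_i^{-1}$$
is a diffeomorphism from a neighborhood of $0\in\R^s$ onto a neighborhood of $1\in N_n$.

Let $\mu(t_1,\dots,t_s)\in\Gamma$ be the same word, with every letter $\kappa(x)$ replaced by $x$. By (\ref{rules}) and (\ref{ad}), $\delta\mu=\delta\nu$. So the logarithmic derivative of $\mu\circ\nu^{-1}$ is the Maurer--Cartan form of $N_n$. By translation, maps into $\Gamma$ with this logarithmic derivative exist near every point of $N_n$, and they are locally unique up to a left translation. As $N_n$ is simply connected, there is a global one $\psi_n:N_n\to\Gamma$ with $\psi_n(1)=e$.

By uniqueness again, $\psi_n$ is a homomorphism, $\psi_n\circ\kappa$ is the inclusion of $M_n$, and $\psi_n$ is the composite of $\psi_{n+1}$ with the homomorphism $N_n\to N_{n+1}$ induced by $\mathfrak{n}_n\subset\mathfrak{n}_{n+1}$. The groups $\Gamma_n=\psi_n(N_n)\simeq N_n/\ker\psi_n$ therefore form an increasing sequence of connected finite dimensional Lie groups. The inclusions $M_n\to\Gamma_n\to\Gamma_{n+1}\to\Gamma$ are smooth.

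The union of the $\Gamma_n$ is connected and contains $\bigcup M_n$, so it is the identity component $\Gamma^\circ$. The natural map $\varinjlim\Gamma_n\to\Gamma^\circ$ is a smooth bijective homomorphism. Its inverse is smooth on each $M_n$, hence near $e$ by (A), hence everywhere. $\Box$

\textbf{8. Conclusion.} In countable dimension, regularity depends only on the Lie algebra. For groups with locally finite Lie algebras, in particular for abelian and nilpotent groups, Theorem 4 gives positive answers to all of (Q1)--(Q4). Without local finiteness, a polynomial law need not have an exponential function and a smooth law need not have any nontrivial one-parameter subgroup. Continuous homomorphisms need not be smooth, and the Lie algebra does not determine the homotopy type of a simply connected group. Taking products with an additive group, one obtains the same counterexamples on every locally convex space of the form $\R^\infty\times F$.

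The groups of sections 5 and 6 are only shown to be $\mathcal{C}^\infty$, since the function $\rho$ in (\ref{jprime}) has a prescribed closed zero set. We do not know whether (Q3) has a negative answer when both groups are analytic and of countable dimension.

\end{document}
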